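\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\lct}{\mathrm{lct}}
\newcommand{\me}{\widetilde\alpha}

\counterwithin{equation}{subsection}
\counterwithout{subsection}{section}

\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[equation]{Remark}

\begin{document}

\title[GIT stability via optimal weights]{The GIT stability of hypersurfaces via optimal weight systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
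Let $X$ be a hypersurface of degree $d\ge 3$ in $\P^n$. A theorem of Park says that the inequality $\me(X)>\frac{n+1}{d}$ for the minimal exponent forces GIT stability, and that the weak inequality forces GIT semistability. We give a short proof of both statements. Among the destabilizing weight systems, suitably normalized, we take one of least total weight and show by an elementary perturbation that its center meets the singular locus of $X$. The theorem then follows from the usual weighted bound for the minimal exponent at a single point of $X$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper gives a short proof of the main theorem of Park \cite{Par25}, a criterion for the GIT stability of a projective hypersurface in terms of its minimal exponent. The Hilbert-Mumford criterion attaches weights to a non-stable hypersurface, and weights bound the minimal exponent at a singular point. The difficulty is that destabilizing weights may be centered at smooth points, where no such bound holds. We show that this never happens if the weights are chosen optimally.

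We work over $\C$. A hypersurface is the divisor of a nonzero homogeneous polynomial on $\P^n$, $n\ge1$, and may be reducible or nonreduced. Stability refers to the action of $SL(n+1)$.

\smallskip
\noindent
{\bf The GIT stability and singularities.} Mild singularities have long been known to imply stability. For $X\subset\P^n$ of degree $d\ge3$, the criteria preceding \cite{Par25} include:

\begin{itemize}
\item smoothness, which gives stability (\cite{MFK94});
\item the bound $\lct(\P^n,X)\ge\frac{n+1}{d}$, which gives semistability, and stability when it is strict (\cite{Hac04,KL04,Lee08});
\item bounds on the multiplicities of $X$ and the dimension of its singular locus (\cite{Mor24,He25}).
\end{itemize}

The second condition cannot hold when $d\le n$, because a log canonical threshold is at most $1$. Saito's minimal exponent $\me(X)$ \cite{Sai93} can exceed $1$, and its truncation $\min\{\me(X),1\}$ is the log canonical threshold. Answering a question of Laza, Park obtained the following criterion in all degrees.

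\begin{introthm}[{\cite[Theorem A]{Par25}}]\label{thm:main}
Let $X\subset\P^n$ be a hypersurface of degree $d\ge 3$. If $\me(X)\ge\frac{n+1}{d}$, then $X$ is GIT semistable. If $\me(X)>\frac{n+1}{d}$, then $X$ is GIT stable.
\end{introthm}

See \cite{Shi26} for a recent application to the GIT boundary. Park's proof, the only one we know of, goes through the affine cone. He shows that higher Du Bois and higher rational singularities pass to cones in a suitable range, using Du Bois complexes and the Decomposition Theorem for Hodge modules, and deduces a formula for the minimal exponent at the vertex \cite[Theorems 5.1 and 6.1]{Par25}. The weighted bound of Chen-Dirks-Musta\c t\u a (Proposition \ref{prop:bound} below) then gives semistability. Stability requires a further induction on linear sections of the cone.

\smallskip
\noindent
{\bf Optimal weight systems.} We keep two of Park's preliminaries, the Hilbert-Mumford criterion and the weighted bound, and replace everything else by the following statement about polynomials.

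\begin{introthm}\label{thm:local}
Let $X\subset\P^n$ be a hypersurface of degree $d\ge3$ which is not GIT stable (resp. not GIT semistable). Then there are a singular point $p\in X$, affine coordinates $y_1,\dots,y_n$ centered at $p$, and real weights $w_1,\dots,w_n\ge0$, such that every monomial in the equation of $X$ has weight at least $1$ and
$$
w_1+\dots+w_n\le\frac{n+1}{d}\qquad(\text{resp. }<).
$$
\end{introthm}

The weighted bound says that $\me_p(X)\le w_1+\dots+w_n$ in this situation, so Theorem \ref{thm:main} follows at once. To prove Theorem \ref{thm:local}, we minimize the total weight of the homogeneous coordinates, subject to all weights being nonnegative and all monomials of the equation having weight at least $1$. At a minimum, the variables of weight $0$ outnumber those of weight at least $1$, and a dimension count produces the singular point. The proof takes about a page and treats stability and semistability together. We neither use nor reprove the cone formula or the other results of \cite{Par25}.

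Several ingredients have precedents. Localizing the Hilbert-Mumford weights at a point of $X$ is the method of \cite{Hac04,KL04,Lee08}. Finding singular points by counting the partial derivatives that survive on a coordinate subspace is a known device; see \cite[Lemme 3.2]{Ben14} and \cite{Mor24,He25}. Optimal destabilization, for a Euclidean norm, goes back to Kempf \cite{Kem78}, and was related to multiplicities of hypersurfaces in \cite{Lee17}. The closest precedent is the stability part of Park's proof \cite[Section 6]{Par25}. He applies the weighted bound on the same linear subspace as we do, and his Claim 3 perturbs weights under a numerical condition matching \eqref{eqn:count}, in order to contradict a consequence of the cone formula. The new point is to play the perturbation against the minimality of the total weight, which makes the cone unnecessary.

\smallskip
\noindent
{\bf Example: An unstable cubic surface.} Take $X=\{x_3(x_0^2+x_1^2+x_2^2)=0\}\subset\P^3$. The weights $(0,\frac1{10},\frac1{10},1)$ give each monomial weight at least $1$, and their sum is $\frac65<\frac43$, so they destabilize $X$. However, the variables of positive weight cut out the smooth point $[1:0:0:0]$. These weights are not optimal, as $(\epsilon,\frac1{10},\frac1{10},1-2\epsilon)$ does better for small $\epsilon>0$. The optimum is $(0,0,0,1)$, and the plane $\{x_3=0\}$ contains the singular conic of $X$.

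\section{Preliminaries}

\subsection{Weight systems and the Hilbert-Mumford criterion}

A \emph{weight system} $w=(w_i)$ assigns a real number to each variable $x_i$. The monomial $\prod_i x_i^{a_i}$ has weight $\sum_i a_iw_i$. For a nonzero polynomial $f$, we write $\wt_w(f)$ for the least weight of a monomial of $f$. If all $w_i\ge0$, we call $w$ \emph{nonnegative} and set $|w|:=\sum_iw_i$.

We use the numerical criterion in the following form.

\begin{prop}[{\cite[Theorem 2.1]{MFK94}}]\label{prop:HM}
A hypersurface $\{f=0\}\subset\P^n$ fails to be GIT stable (resp. semistable) if and only if, after a linear change of coordinates, there is a nonzero $r\in\Z^{n+1}$ with $\sum_ir_i=0$ and $\wt_r(f)\ge0$ (resp. $>0$).
\end{prop}

\subsection{Minimal exponents}

Let $g$ be a local equation of a hypersurface $X$ at a point $p\in X$, with local Bernstein-Sato polynomial $b_{g,p}(s)$. The \emph{minimal exponent} $\me_p(X)=\me_p(g)$ is the least $\alpha$ such that $-\alpha$ is a root of $b_{g,p}(s)/(s+1)$; it is $\infty$ at a smooth point. It depends neither on the equation nor on the coordinates, and one sets $\me(X):=\min_{p\in X}\me_p(X)$. We need just one property of this invariant.

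\begin{prop}[{\cite[Proposition 2.1]{CDM25}}]\label{prop:bound}
Let $g\in\C[y_1,\dots,y_n]$ be nonzero, with no constant or linear terms. If $w$ is a nonnegative weight system with $\wt_w(g)\ge1$, then $\me_0(g)\le|w|$.
\end{prop}

The reference takes the weights to be positive. The version above follows by approximating $w$ from above by positive rational weight systems, which preserves the hypothesis. For completeness, Section \ref{sec:bound} derives the proposition from the basic properties of minimal exponents.

\section{The GIT stability via optimal weight systems}

\subsection{Optimal weight systems and their centers}

Fix a hypersurface $X=\{f=0\}\subset\P^n$ of degree $d\ge3$. The following notions depend on the choice of coordinates $x_0,\dots,x_n$.

\begin{defn}
A nonnegative weight system $w\in\R^{n+1}$ is \emph{admissible} if $\wt_w(f)\ge1$. Let $\mu$ be the minimum of $|w|$ over all admissible $w$. An admissible $w$ is \emph{optimal} if $|w|=\mu$, and its \emph{center} is the linear subspace
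$$
L_w:=\{x_i=0\text{ for all $i$ with }w_i>0\}\subset\P^n.
$$
\end{defn}

The uniform weight system $u:=(\frac1d,\dots,\frac1d)$ gives every monomial of $f$ weight exactly $1$, so it is admissible. The admissible $w$ with $|w|\le|u|$ form a compact set. Hence the minimum exists, and
$$
\mu\le|u|=\frac{n+1}{d}.
$$

Theorem \ref{thm:local} rests on two lemmas. The first produces an optimal weight system with a zero entry, that is, with nonempty center.

\begin{lem}\label{lem:center}
If $X$ is not GIT stable (resp. not GIT semistable), then in suitable coordinates there is an optimal weight system $w$ with $L_w\neq\emptyset$ and $|w|\le\frac{n+1}{d}$ (resp. $<$).
\end{lem}

\begin{proof}
Choose coordinates and $r$ as in Proposition \ref{prop:HM}. For small $\epsilon>0$, the weight system $u+\epsilon r$ is nonnegative, and
$$
|u+\epsilon r|=|u|,\qquad \wt_{u+\epsilon r}(f)=1+\epsilon\,\wt_r(f)\ge1.
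$$
In the non-semistable case the last inequality is strict, so $u+\epsilon r$ can be scaled down while staying admissible, and $\mu<|u|$.

In either case there is an optimal $v\ne u$: take $v=u+\epsilon r$ if $\mu=|u|$, and any optimal $v$ if $\mu<|u|$. Since $v\neq u$ and $|v|\le|u|$, the vector $v-u$ has a negative entry. So there is a largest $t\ge1$ for which $w:=u+t(v-u)$ is nonnegative, and this $w$ has a zero entry. As every monomial of $f$ has $u$-weight $1$, we get
$$
\wt_w(f)=1+t\,(\wt_v(f)-1)\ge1,\qquad |w|=\mu-(t-1)(|u|-\mu)\le\mu.
$$
Thus $w$ is optimal.
\end{proof}

The second lemma is the key step, and the only place where $d\ge3$ is used.

\begin{lem}\label{lem:singular}
If $w$ is optimal and $L_w\ne\emptyset$, then $L_w$ contains a singular point of $X$.
\end{lem}

\begin{proof}
Set $A:=\{i:w_i=0\}$ and $B:=\{i:w_i\ge1\}$. We first show that
\begin{equation}\label{eqn:count}
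\#A\ge(d-1)\,\#B.
\end{equation}
Define a weight system $w'$ by
$$
w_i':=\begin{cases}
\epsilon&\text{if }i\in A,\\
w_i-(d-1)\epsilon&\text{if }i\in B,\\
w_i&\text{otherwise,}
\end{cases}
$$
where $\epsilon>0$ is so small that $w'_i\ge\epsilon$ for all $i$. Consider a monomial of $f$. If it involves no variable indexed by $B$, then its weight has not decreased. Otherwise, one of its $d$ linear factors has $w'$-weight at least $1-(d-1)\epsilon$, and each of the other $d-1$ has $w'$-weight at least $\epsilon$. In both cases its $w'$-weight is at least $1$, so $w'$ is admissible. Optimality of $w$ gives
$$
0\le|w'|-|w|=\epsilon\,\bigl(\#A-(d-1)\,\#B\bigr),
$$
which is \eqref{eqn:count}. Since $d\ge3$ and $A\ne\emptyset$, it follows that
$$
\#B\le\#A-1=\dim L_w.
$$

Every monomial of positive $w$-weight vanishes on $L_w$. Therefore $f$ vanishes on $L_w$. So does $\partial f/\partial x_j$ for $j\notin B$, because its monomials have weight at least $1-w_j>0$. The remaining partial derivatives are at most $\dim L_w$ forms of degree $d-1>0$, so they have a common zero on the projective space $L_w$. This is a singular point of $X$.
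\end{proof}

\begin{rmk}
For $d=2$, inequality \eqref{eqn:count} allows $\#A=\#B$, and the lemma fails. For the smooth quadric $\{x_0x_1+x_2x_3=0\}$, the weight system $(0,1,0,1)$ is optimal and its center is a line.
\end{rmk}

\subsection{From optimal weight systems to GIT stability}

It remains to move the singular point to the origin of an affine chart.

\begin{proof}[Proof of Theorem \ref{thm:local}]
Take coordinates and $w$ as in Lemma \ref{lem:center}. By Lemma \ref{lem:singular}, there is a singular point $p$ of $X$ in $L_w$. After permuting the coordinates, write $p=[1:p_1:\dots:p_n]$. Since $p\in L_w$, we have $w_0=0$, and $w_i=0$ whenever $p_i\ne0$. In the affine coordinates $y_i:=x_i/x_0-p_i$, the equation of $X$ is
$$
g(y_1,\dots,y_n):=f(1,\,p_1+y_1,\dots,p_n+y_n).
$$
Give $y_i$ the weight $w_i$. Only variables of weight zero have been translated or set equal to $1$, so each monomial of $f$ expands into monomials of the same weight. Hence every monomial of $g$ has weight at least $1$. Finally, $w_1+\dots+w_n=|w|$ satisfies the required inequality by Lemma \ref{lem:center}.
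\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $X$ is not GIT stable (resp. not GIT semistable), and take $p$ and $w_1,\dots,w_n$ as in Theorem \ref{thm:local}. Since $p$ is a singular point, Proposition \ref{prop:bound} applies to the local equation of $X$, and
$$
\me(X)\le\me_p(X)\le w_1+\dots+w_n\le\frac{n+1}{d}\qquad(\text{resp. }<).
$$
This is the contrapositive of the theorem.
\end{proof}

\subsection{The weighted bound at a singular point}\label{sec:bound}

The proof of Theorem \ref{thm:main} is complete, and this section only serves to show what the cited bound involves. In \cite{CDM25}, it is deduced in one paragraph from semicontinuity and the formula for Newton nondegenerate singularities. We give a variant of that argument, based on the following three facts. Their proofs use $\mathcal D$-modules and Hodge theory. All polynomials here have no constant or linear terms.

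\begin{enumerate}
\item If $G_0\ne0$ and $G_t=(1-t)G_0+tG_1$, then $\me_0(G_0)\le\me_0(G_t)$ for general $t\in\C$ (\cite[Theorem E(2)]{MP20}).
\item If $g$ and $h$ are nonzero and involve disjoint sets of variables, then $\me_0(g+h)=\me_0(g)+\me_0(h)$ (\cite[Theorem 0.8]{Sai94}).
\item If $v$ is a positive rational weight system, $\wt_v(G)=1$, and the weight $1$ part of $G$ has an isolated singularity at the origin, then $\me_0(G)=|v|$ (classical; see \cite[Section 2.5]{Sai16}).
\end{enumerate}

Not every weight system admits an isolated weighted homogeneous singularity. We get around this by adding variables, using the well-known polynomials of chain type (see e.g. \cite{KS92}).

\begin{proof}[Proof of Proposition \ref{prop:bound}]
By approximation, assume that the $w_i$ are positive and rational. Let $\delta:=\min\{w_1,\dots,w_n,\frac12\}$, and replace each $w_i$ by $\min\{w_i,1-\delta\}$. All weights remain at least $\delta$, and each monomial of $g$ has at least two linear factors, so $\wt_w(g)\ge1$ still holds. Thus we may assume $0<w_i<1$.

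Given a rational number $c_0\in(0,1)$, define $a_j:=\lfloor1/c_j\rfloor$ and $c_{j+1}:=1-a_jc_j$ as long as $c_j>0$. The $c_j$ are nonnegative, strictly decreasing, and have a common denominator, so $c_{k+1}=0$ for some $k$. For $1\le j\le k$ we have $c_j<c_{j-1}$ and $c_j\le1-c_{j-1}$, hence $a_j\ge2$. If $k=0$, then $a_0=1/c_0\ge2$. Giving $z_j$ the weight $c_j$, the polynomial
$$
C:=z_0^{a_0}z_1+z_1^{a_1}z_2+\dots+z_{k-1}^{a_{k-1}}z_k+z_k^{a_k}
$$
is weighted homogeneous of weight $1$, and its only critical point is the origin. Indeed, at a critical point, the equations $z_j\,\partial C/\partial z_j=0$ for $j=0,\dots,k$ show in turn that each term of $C$ vanishes, so $z_k=0$. If $z_j=0$ with $j\ge1$, then $0=\partial C/\partial z_j=z_{j-1}^{a_{j-1}}$, so $z_{j-1}=0$ as well. Note that $C|_{z_0=0}$ is the polynomial attached in the same way to $c_1$, or zero if $k=0$.

For each $i$, form this polynomial $C_i$ with $c_0=w_i$ and $z_0=y_i$, using new variables for $z_1,\dots,z_k$. Let $\sigma$ be the total weight of all the new variables, and set
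$$
G_0:=g+\sum_iC_i|_{y_i=0},\qquad G_1:=\sum_iC_i.
$$
By (2) and (3), we have $\me_0(G_0)=\me_0(g)+\sigma$. All monomials of $G_t=(1-t)G_0+tG_1$ have weight at least $1$. The weight $1$ part of $G_t$ has an isolated singularity for $t=1$, and hence for general $t$, this being an open condition on weighted homogeneous polynomials. By (1) and (3), for general $t$,
$$
\me_0(g)+\sigma=\me_0(G_0)\le\me_0(G_t)=|w|+\sigma.
$$
Therefore $\me_0(g)\le|w|$.
\end{proof}

\begin{thebibliography}{CDM25}

\bibitem[Ben14]{Ben14}
O.~Benoist, \emph{Quelques espaces de modules d'intersections compl\`etes lisses qui sont quasi-projectifs}, J. Eur. Math. Soc. \textbf{16} (2014).

\bibitem[CDM25]{CDM25}
Q.~Chen, B.~Dirks, and M.~Musta\c t\u a, \emph{The minimal exponent of cones over smooth complete intersection projective varieties}, Rev. Roumaine Math. Pures Appl. \textbf{70} (2025); arXiv:2404.18289.

\bibitem[Hac04]{Hac04}
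P.~Hacking, \emph{Compact moduli of plane curves}, Duke Math. J. \textbf{124} (2004).

\bibitem[He25]{He25}
X.~He, \emph{Several sufficient conditions for projective hypersurfaces to be GIT (semi)stable}, arXiv:2510.03695.

\bibitem[Kem78]{Kem78}
G.~Kempf, \emph{Instability in invariant theory}, Ann. of Math. (2) \textbf{108} (1978).

\bibitem[KL04]{KL04}
H.~Kim and Y.~Lee, \emph{Log canonical thresholds of semistable plane curves}, Math. Proc. Cambridge Philos. Soc. \textbf{137} (2004).

\bibitem[KS92]{KS92}
M.~Kreuzer and H.~Skarke, \emph{On the classification of quasihomogeneous functions}, Comm. Math. Phys. \textbf{150} (1992).

\bibitem[Lee08]{Lee08}
Y.~Lee, \emph{Chow stability criterion in terms of log canonical threshold}, J. Korean Math. Soc. \textbf{45} (2008).

\bibitem[Lee17]{Lee17}
C.~Lee, \emph{Instability and singularity of projective hypersurfaces}, arXiv:1704.01679.

\bibitem[MFK94]{MFK94}
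D.~Mumford, J.~Fogarty, and F.~Kirwan, \emph{Geometric invariant theory}, 3rd ed., Springer, 1994.

\bibitem[Mor24]{Mor24}
T.~Mordant, \emph{A note on the semistability of singular projective hypersurfaces}, arXiv:2312.09774.

\bibitem[MP20]{MP20}
M.~Musta\c t\u a and M.~Popa, \emph{Hodge ideals for $\mathbb Q$-divisors, $V$-filtration, and minimal exponent}, Forum Math. Sigma \textbf{8} (2020).

\bibitem[Par25]{Par25}
S.~G.~Park, \emph{The GIT stability and Hodge structures of hypersurfaces via minimal exponent}, arXiv:2510.14352.

\bibitem[Sai93]{Sai93}
M.~Saito, \emph{On $b$-function, spectrum and rational singularity}, Math. Ann. \textbf{295} (1993).

\bibitem[Sai94]{Sai94}
M.~Saito, \emph{On microlocal $b$-function}, Bull. Soc. Math. France \textbf{122} (1994).

\bibitem[Sai16]{Sai16}
M.~Saito, \emph{Hodge ideals and microlocal $V$-filtration}, arXiv:1612.08667.

\bibitem[Shi26]{Shi26}
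Y.~Shibata, \emph{Uniformity of the minimal exponent on the GIT boundary of projective hypersurfaces}, arXiv:2610.30985.

\end{thebibliography}

\end{document}
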